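# A short proof of Reede's double cover theorem for Enriques surfaces with trivial Brauer map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reede showed that certain moduli schemes of modules over a quaternion algebra on an Enriques surface are smooth étale double covers of fixed loci in hyperkähler manifolds, and that the locally projective modules are dense in them. We give a short proof that uses no deformation theory or duality for modules over the algebra. The cover is locally given by the equation $ut^2=1$. Density holds because a local presentation matrix of the universal sheaf is a submersion onto the space of matrices.

## 1. The theorem

We work over $\mathbb C$. Let $X$ be an Enriques surface, $q\colon S\to X$ its K3 cover and $\iota$ the covering involution. Put $\Lambda=q^*\mathrm{NS}(X)$. As in [R, §1], assume that
$$\mathrm{Pic}(S)=\Lambda\oplus\mathbb Z\ell,\qquad \iota^*\ell=-\ell,\qquad \ell^2=-2N,\quad N\ge3\text{ odd}.$$
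The sum is orthogonal. Let $L$ be the line bundle of class $\ell$. Let $\mathcal A$ be a quaternion Azumaya algebra representing the nonzero class of $\mathrm{Br}(X)$, with
$$q^*\mathcal A\cong\mathcal End(F),\qquad c_1(F)\in\Lambda-\ell .$$
Reede takes $F=\mathcal O_S\oplus L^{-1}$.

A *rank one module* is a coherent left $\mathcal A$-module $E$ that is torsion-free of rank four over $\mathcal O_X$. Its Mukai vector is $\mathrm{ch}(E)\sqrt{\mathrm{td}\,X}/\sqrt{\mathrm{ch}\,\mathcal A}$. Let $M_{\mathcal A}(v_{\mathcal A})$ be the coarse moduli scheme of rank one modules with Mukai vector $v_{\mathcal A}$, introduced by Hoffmann and Stuhler [HS]. By Morita equivalence,
$$q^*E\cong F\otimes G_E$$
for a torsion-free sheaf $G_E$ of rank two on $S$.

Fix any polarization $h$ of $X$. Stability always means slope stability with respect to $H=q^*h$. Put $v=e^{-c_1(F)/2}q^*v_{\mathcal A}$. We assume that $v=(2,c,s)$ with $c\in\Lambda+\ell$ and $s\in\mathbb Z$, since otherwise there are no such modules (§2). Then $e^\ell\iota^*v=v$, so
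$$\sigma G=\iota^*G\otimes L$$
defines an involution of the moduli scheme $M$ of stable sheaves on $S$ with Mukai vector $v$. Let $Z=\mathrm{Fix}(\sigma)\subset M$ be its fixed scheme.

**Theorem.** *Assume that $2v_{\mathcal A}^2+8<-\ell^2$.*

1. *The scheme $M_{\mathcal A}(v_{\mathcal A})$ is smooth, and $E\mapsto G_E$ makes it an étale double cover of $Z$.*
2. *The locally projective modules are dense in $M_{\mathcal A}(v_{\mathcal A})$. More precisely, their complement is closed, and is empty or of pure codimension one.*

Under this bound all semistable sheaves with vector $v$ are stable (Lemma 1), so $M$ is the moduli space used in [R].

### Previous work

Apart from the codimension statement, this is Reede's theorem [R, Theorem 3.10]. His proof, the only one I know, follows his treatment of very general Enriques surfaces [R′], which builds on Kim [K].

He proves (1) by four separate arguments. Smoothness comes from obstruction theory and Serre duality for $\mathcal A$-modules. Surjectivity comes from a descent theorem proved in [R′] on Brauer–Severi varieties. A computation of Hom groups gives the degree, and a flatness criterion gives étaleness. For (2), he proves $\mathrm{Ext}^2_{\mathcal A}(E^{**},E)=0$ and then refers to the rest of the proof of [HS, Theorem 3.6(iii)].

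General covering theorems for equivariant categories are due to Beckmann–Oberdieck [BO, Theorem 1.2] and Perry–Pertusi–Zhao [PPZ, Theorem 1.8]. They use moduli stacks of complexes and do not address (2).

### What is new

The proof below uses none of these results.

* For (1), a single local equation replaces the four arguments (§4). The underlying principle, that an invariant simple object has two linearizations, is well known and also underlies [R′] and [BO]. We apply it directly to a family.
* For (2), a transversality argument replaces the imported deformation argument (§5). This is the main simplification, and it also gives the codimension. Describing the non-locally-free locus by a matrix is classical [HL, §9.2]. The point here is that $\sigma$-invariant deformations already move this matrix in every direction, because $\iota$ has no fixed points.

The stability step (§3) keeps Reede's idea of comparing a subsheaf with its image under $\sigma$. Parity and one Chern class identity replace his appeals to group cohomology and to the theory of walls.

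Section 6 is not needed for the theorem. It shows that the bound is sharp and sharpens Reede's result on singular points.

## 2. Preliminaries

Besides Serre duality and the Hodge index theorem on $S$, we use the following standard facts. Parameter schemes are of finite type over $\mathbb C$.

**(A) Stable sheaves on a K3 surface** ([Mu]; [HL, Chapter 4 and §6.1]). The scheme $M$ is smooth. It carries universal families étale locally, and the Kodaira–Spencer map identifies $T_{[G]}M$ with $\mathrm{Ext}^1(G,G)$. Two families over $T$ define the same map $T\to M$ if and only if they are isomorphic locally on $T$. Every endomorphism of such a family is multiplication by a function on $T$.

**(B) Fixed schemes** [E, §3]. The fixed scheme of an involution of a smooth complex variety is smooth. Its tangent spaces are the invariant parts of the ambient tangent spaces.

**(C) Galois descent.** Pullback identifies $\mathcal A$-modules on $T\times X$ with pairs $(\mathcal H,\phi)$. Here $\mathcal H$ is a $q^*\mathcal A$-module on $T\times S$, and $\phi\colon\iota^*\mathcal H\to\mathcal H$ is a module isomorphism with $\phi\circ\iota^*\phi=1$. This is ordinary descent, applied to a sheaf and its multiplication map.

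Both $q^*$ and the Morita equivalence $G\mapsto F\otimes G$ preserve and reflect flatness over $T$, torsion-freeness and local projectivity. In particular, $E$ is locally projective exactly when $G_E$ is locally free.

Since $q\iota=q$, the bundle $\iota^*F$ is again a $q^*\mathcal A$-module. It is therefore $F\otimes L'$ for a line bundle $L'$, and comparing first Chern classes gives $L'\cong L$. Hence, also in families,
$$\iota^*(F\otimes G)\cong F\otimes\sigma G\quad\text{as }q^*\mathcal A\text{-modules}.\tag{2.1}$$
In particular $\sigma G_E\cong G_E$. Any rank two sheaf $G$ with $\sigma G\cong G$ satisfies $c_1(G)=\iota^*c_1(G)+2\ell$, that is, $c_1(G)\in\Lambda+\ell$.

Finally, $F^*\cong F\otimes(\det F)^{-1}$ gives $\sqrt{\mathrm{ch}\,q^*\mathcal A}=e^{-c_1(F)/2}\mathrm{ch}\,F$. As $q^*$ is injective on rational cohomology, $E$ has Mukai vector $v_{\mathcal A}$ if and only if $G_E$ has Mukai vector $v$. A sheaf with vector $v$ has discriminant
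$$\Delta=4c_2-c_1^2=v^2+8=2v_{\mathcal A}^2+8 .$$
So the hypothesis of the theorem reads $\Delta<2N$.

## 3. Stability

**Lemma 1.** *Let $G$ be torsion-free of rank two with $c_1(G)\in\Lambda+\ell$.*

*(a) If $\sigma G\cong G$, then $G$ is semistable.*

*(b) If $G$ is semistable and $\Delta(G)<2N$, then $G$ is stable.*

*Proof.* Let $B\subset G$ be saturated of rank one. If $c_1(B)\in\Lambda+b\ell$, then $c_1(\sigma B)-c_1(B)=n\ell$, where $n=1-2b$ is odd. Put $C=c_1(G)-c_1(B)-c_1(\sigma B)$, a class in $\Lambda$. Then
$$c_1(G)-2c_1(B)=C+n\ell,\qquad 2\bigl(\mu(G)-\mu(B)\bigr)=C\cdot H .$$

(a) View $\sigma B$ as a saturated subsheaf of $G$. It differs from $B$ because $n\neq0$. A saturated subsheaf is determined by its generic fibre, so $B\oplus\sigma B\to G$ is generically an isomorphism. Its determinant is a nonzero section of the line bundle of class $C$. Hence $C\cdot H\ge0$.

(b) Suppose that $C\cdot H=0$. Then $C^2\le0$ by the Hodge index theorem. Torsion-free sheaves of rank one have $c_2\ge0$, so the Whitney formula gives
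$$\Delta(G)=4c_2(B)+4c_2(G/B)-C^2+2Nn^2\ \ge\ 2N,\tag{3.1}$$
a contradiction. ∎

## 4. The double cover: proof of (1)

Let $\mathcal P$ be the étale sheafification of the functor of isomorphism classes of flat families of rank one modules with vector $v_{\mathcal A}$. By Lemma 1, $E\mapsto G_E$ defines a map $\mathcal P\to M$. It factors through the subscheme $Z$, because (2.1) holds in families.

Cover $Z$ by connected étale charts $U\to Z$ carrying the pullback $\mathcal G$ of a local universal family. The families $\mathcal G$ and $\sigma\mathcal G$ define the same map to $M$. After refining the cover we may assume that they are isomorphic. Put $\mathcal H=F\otimes\mathcal G$. By (2.1) there is a module isomorphism $\phi\colon\iota^*\mathcal H\to\mathcal H$, and by (A)
$$\phi\circ\iota^*\phi=u\in\mathcal O(U)^\times .$$

Let $T$ be a $U$-scheme. By (A) and (C), a lift of $T\to Z$ to $\mathcal P$ is given, locally on $T$, by a descent datum on $\mathcal H_T$. Every module map $\iota^*\mathcal H_T\to\mathcal H_T$ equals $t\phi$ for a unique $t\in\mathcal O(T)$, and it is a descent datum exactly when $ut^2=1$. Automorphisms of $\mathcal H_T$ are functions on $T$, so conjugating by them does not change $t$. Thus two values of $t$ give locally isomorphic modules only if they are equal. Therefore
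$$\mathcal P\times_ZU\;\cong\;\{ut^2=1\}\subset U\times\mathbb A^1 .$$

The right side is an étale double cover of $U$. Finite étale covers glue in the étale topology, so $\mathcal P$ is represented by an étale double cover of $Z$. A scheme representing the sheafification of a moduli functor is its coarse moduli scheme. Hence this cover is $M_{\mathcal A}(v_{\mathcal A})$. It is smooth because $Z$ is smooth, by (A) and (B). ∎

## 5. Density: proof of (2)

For $[G]\in Z$ and $x\in S$, write $G(x)=G/\mathfrak m_xG$. The quotient map induces
$$\rho_x\colon\mathrm{Ext}^1(G,G)\to\mathrm{Ext}^1(G,G(x)).$$

**Lemma 2.** *The restriction of $\rho_x$ to $T_{[G]}Z=\mathrm{Ext}^1(G,G)^\sigma$ is surjective.*

*Proof.* Since $x\ne\iota x$, there is an exact sequence
$$0\to G'\to G\to G(x)\oplus G(\iota x)\to0 .$$
The sheaves $G'$ and $G$ have the same double dual, which is stable. So $\mathrm{Hom}(G',G)\subset\mathrm{End}(G^{**})=\mathbb C$, and the restriction map $\mathrm{Hom}(G,G)\to\mathrm{Hom}(G',G)$ is onto. By Serre duality, $\mathrm{Ext}^2(G,G')\to\mathrm{Ext}^2(G,G)$ is injective. The long exact sequence now shows that $(\rho_x,\rho_{\iota x})$ is surjective.

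Given $w\in\mathrm{Ext}^1(G,G(x))$, choose $e$ with $\rho_x(e)=w$ and $\rho_{\iota x}(e)=0$. Applying the functor $\sigma$ to the second equation gives $\rho_x(\sigma e)=0$. So the invariant class $e+\sigma e$ maps to $w$. ∎

Take a chart $(U,\mathcal G)$ as in §4. Let $W\subset U\times S$ be the closed set where $\mathcal G$ is not locally free. By flatness, $(z,x)\in W$ exactly when $\mathcal G_z$ is not locally free at $x$.

Fix $(z,x)\in W$ and put $G=\mathcal G_z$. A torsion-free sheaf on a smooth surface has local projective dimension at most one. By flatness, a minimal presentation of $G$ at $x$ lifts to an exact sequence near $(z,x)$,
$$0\to\mathcal O^{a}\xrightarrow{\ m\ }\mathcal O^{a+2}\to\mathcal G\to0,\qquad a\ge1,\quad m(z,x)=0 .$$
Regard $m$ as a map from a neighbourhood of $(z,x)$ to $\mathrm{Mat}=\mathrm{Hom}(\mathbb C^a,\mathbb C^{a+2})$.

The sheaf $G(x)=\mathbb C^{a+2}$ is supported at $x$, so this local resolution computes $\mathrm{Ext}^1(G,G(x))$. Since $m(z,x)=0$, it gives
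$$\mathrm{Ext}^1(G,G(x))=\mathrm{Mat}.$$
The first-order deformation of $G$ along $\xi\in T_zU$ is locally the cokernel of $m(z,\cdot)+\varepsilon\,\partial_\xi m(z,\cdot)$. Up to sign, its extension class is therefore represented near $x$ by
$$\mathcal O^a\xrightarrow{\ \partial_\xi m\ }\mathcal O^{a+2}\to G .$$
Thus $\rho_x(\xi)=\pm\,\partial_\xi m(z,x)$. By Lemma 2, **$m$ is a submersion at $(z,x)$**.

Near this point, $W$ is the preimage under $m$ of the matrices of rank less than $a$. These form an irreducible variety of codimension $3$ in $\mathrm{Mat}$: a kernel line depends on $a-1$ parameters and imposes $a+2$ linear conditions. Hence $W$ is empty or of pure dimension
$$\dim U+2-3=\dim U-1 .$$

The projection $W\to U$ is proper. Its fibres are finite, since a torsion-free sheaf on $S$ is locally free outside finitely many points. Its image, the set of $z$ for which $\mathcal G_z$ is not locally free, is therefore closed, and is empty or of pure codimension one. This property is étale local, so (2) follows from (1). ∎

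This completes the proof of the theorem.

## 6. Complements

**The choice of algebra.** Every quaternion Azumaya algebra in the nonzero class admits an $F$ as in §1. Indeed, the Brauer map is trivial, so $q^*\mathcal A\cong\mathcal End(F)$ for some $F$. After twisting $F$ by a power of $L$, the class $c_1(F)$ lies in $\Lambda-\ell$ or in $\Lambda$. In the second case, the argument for (2.1) gives a module isomorphism $\iota^*F\cong F$. After rescaling it is a descent datum. Then $F$ descends and splits $\mathcal A$, which is impossible.

**The dimension.** As in [R, §2], $\sigma$ multiplies Mukai's symplectic form on $M$ by $-1$, because $\iota$ acts by $-1$ on $H^2(S,\mathcal O_S)$. At a fixed point both eigenspaces of $\sigma$ are then isotropic. So $Z$ is Lagrangian, of dimension $v_{\mathcal A}^2+1$.

**Beyond the bound.** Now let $v_{\mathcal A}$ be arbitrary and put $d=v_{\mathcal A}^2+1$. Let $\Sigma\subset M_{\mathcal A}(v_{\mathcal A})$ be the closed set where $E\cong E\otimes\omega_X$.

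Only here do we use deformation theory of $\mathcal A$-modules [HS, §§1–3]. One has $\mathrm{End}_{\mathcal A}(E)=\mathbb C$, the tangent space at $[E]$ is $\mathrm{Ext}^1_{\mathcal A}(E,E)$, and the obstructions lie in $\mathrm{Ext}^2_{\mathcal A}(E,E)\cong\mathrm{Hom}_{\mathcal A}(E,E\otimes\omega_X)^*$.

**Proposition 3.** *Every component of $M_{\mathcal A}(v_{\mathcal A})$ has dimension $d$, and the singular locus is exactly $\Sigma$. If $\Sigma$ is nonempty, then*
$$\dim\Sigma\le\tfrac12(d+3-N)\le\tfrac12d .$$
*In particular, $M_{\mathcal A}(v_{\mathcal A})$ is generically smooth if $d>0$.*

This sharpens [R, Theorem 4.6]. The dimension count follows Kim and Reede, but needs no Brauer–Severi varieties.

*Proof.* Riemann–Roch gives $\dim\mathrm{Ext}^1_{\mathcal A}(E,E)-\dim\mathrm{Ext}^2_{\mathcal A}(E,E)=d$. So every component has dimension at least $d$. A nonzero module map $E\to E\otimes\omega_X$ is injective, because $E$ is torsion-free and generically simple. It is then bijective, because the Hilbert polynomials agree. Hence the tangent space has dimension $d$ off $\Sigma$ and $d+1$ on $\Sigma$.

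Let $[E]\in\Sigma$. Rescale an isomorphism $E\otimes\omega_X\to E$ so that its square is the identity. This makes $E$ a module over $\mathcal A\otimes(\mathcal O_X\oplus\omega_X)=q_*q^*\mathcal A$. Hence $E=q_*(F\otimes B)$ with $B$ torsion-free of rank one, and $G_E=B\oplus\sigma B$ by (2.1).

The sheaf $B$ is a line bundle tensored with the ideal of a finite subscheme, of length $k$ say. The identity in (3.1), with $C=0$, reads
$$2d+6=8k+2Nn^2,\qquad n\text{ odd}.$$
So $\Sigma$ is covered by countably many images of Hilbert schemes $S^{[k]}$, each of dimension $2k\le\frac12(d+3-N)$. This proves the bound on $\dim\Sigma$. It follows that no component has dimension greater than $d$. Comparing with the tangent dimensions shows that the singular locus is $\Sigma$. ∎

**Example.** The module $E=q_*F$ lies in $\Sigma$ by the projection formula. Here $k=0$ and $n=1$, so $2v_{\mathcal A}^2+8=-\ell^2$ and $d=N-3$. Since $[E]$ is a singular point, the strict inequality in the theorem cannot be relaxed. In particular these moduli schemes are not always smooth, which answers a question raised in [BW, §1.4]. For $N=3$ the point $[E]$ is isolated and nonreduced, so this case must be excluded from the generic smoothness assertion of [R, Theorem 4.6].
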